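# Tight bounds for the extremal numbers of tree-like 0–1 matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extremal number $\mathrm{ex}(n,A)$ of a zero-one matrix $A$ is the largest number of $1$-entries in an $n\times n$ zero-one matrix with no ordered copy of $A$. Gishboliner and Li recently proved that $\mathrm{ex}(n,A)\le n^{1+o(1)}$ for every acyclic matrix $A$. We show that if $A$ becomes acyclic after deleting at most $r$ rows and at most $r$ columns, then $\mathrm{ex}(n,A)\le n^{2-1/(2r+1)+o(1)}$, regardless of the size of $A$ and the order of its rows and columns. The saving in the exponent is optimal up to a factor of $2$.

We deduce this from the tight bound $n^{2-1/t+o(1)}$ for matrices assembled in a tree-like manner from row-$t$-partite and column-$t$-partite pieces. This bound also gives an ordered version of a theorem of Grzesik, Janzer and Nagy on blow-ups of trees.

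## 1 Introduction

The *extremal number* $\mathrm{ex}(n,H)$ of a graph $H$ is the largest number of edges in an $n$-vertex graph with no subgraph isomorphic to $H$. For bipartite $H$, the Kővári–Sós–Turán theorem [11] gives $\mathrm{ex}(n,H)=O(n^{2-c})$ with $c>0$ depending on the size of $H$. Much of the theory aims to make $c$ depend only on how sparse $H$ is.

Füredi [4] and Alon, Krivelevich and Sudakov [1] showed that $c=1/t$ works if the degrees on one side of $H$ are at most $t$. This cannot be improved for $K_{t,\ell}$ when $\ell$ is large in terms of $t$ [2, 9]. The same exponent holds for some graphs with large degrees on both sides. Write $T[t]$ for the graph obtained from $T$ by replacing each vertex with $t$ copies and each edge with a $K_{t,t}$.

**Theorem 1.1** (Grzesik–Janzer–Nagy [7])**.** *For every tree $T$, we have $\mathrm{ex}(n,T[t])=O(n^{2-1/t})$.*

### 1.1 Zero-one matrices

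A zero-one matrix $M$ *contains* a zero-one matrix $A$ if some submatrix of $M$ with the dimensions of $A$ has a $1$ wherever $A$ does. Rows and columns may not be permuted. We write $\mathrm{ex}(n,A)$ for the largest number of $1$-entries in an $n\times n$ matrix not containing $A$. This function was studied systematically by Füredi and Hajnal [5], and it underlies the proof of the Stanley–Wilf conjecture by Marcus and Tardos [12]. Let $H_A$ be the bipartite graph whose vertices are the rows and columns of $A$ and whose edges are the $1$-entries.

Two general results are closest to ours. The first concerns matrices with sparse rows. Following Methuku and Tomon [13], call $A$ *column-$t$-partite* if its columns can be split into $t$ intervals so that each row has at most one $1$-entry in each interval. *Row-$t$-partite* matrices are defined symmetrically. The following theorem improved their bounds and proved a conjecture of theirs.

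**Theorem 1.2** (Janzer–Janzer–Magnan–Methuku [8])**.** *If no row of $A$ has more than $t$ $1$-entries, then $\mathrm{ex}(n,A)\le n^{2-1/t+o(1)}$. If $t\ge2$ and $A$ is column-$t$-partite, then $\mathrm{ex}(n,A)=O(n^{2-1/t})$.*

The second concerns *acyclic* matrices, those for which $H_A$ is a forest. Pach and Tardos [14] conjectured a bound of the form $n(\log n)^{O(1)}$ for them, which Pettie and Tardos [15] refuted. Korándi, Tardos, Tomon and Weidert [10] proved an almost linear bound for a large class of acyclic matrices, and the general case was settled very recently.

**Theorem 1.3** (Gishboliner–Li [6])**.** *If $A$ is acyclic, then $\mathrm{ex}(n,A)\le n^{1+o(1)}$.*

Neither theorem gives an exponent independent of the size of $A$ when a single full row is inserted into the middle of an acyclic matrix. For unordered graphs such an extra vertex is harmless, since one can embed the forest using the neighbourhood of a fixed vertex. For matrices, the copy of the forest must also straddle the fixed row in a prescribed way, and Theorem 1.3 gives no control over this.

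Our first result shows that the distance from being acyclic nevertheless controls the exponent.

**Theorem 1.4.** *Let $A$ be a zero-one matrix which can be made acyclic by deleting at most $r$ rows and at most $r$ columns. Then*
$$\mathrm{ex}(n,A)\le n^{2-\frac1{2r+1}+o(1)}.$$

The $(r+1)\times\ell$ all-one matrix satisfies the hypothesis, and for large $\ell$ its extremal number is $\Omega(n^{2-1/(r+1)})$ by [2, 9]. Hence the best saving in the exponent that holds for all such matrices lies between $1/(2r+1)$ and $1/(r+1)$.

Theorem 1.4 follows from a more general bound, which is tight. Split the rows of $A$ into at most $t$ intervals, and likewise the columns. We call these intervals *bands*. A set of vertices of $H_A$ is *transversal* if it has at most one vertex in each band.

Recall that a *tree decomposition* of a graph assigns a set of vertices, called a *bag*, to each node of a tree. Every edge must lie in some bag, and the nodes whose bags contain any given vertex must form a non-empty subtree. We call $A$ *$t$-tree-like* if, for some choice of bands, $H_A$ has a tree decomposition such that

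1. in every bag, the set of rows or the set of columns is transversal, and
2. the intersection of any two adjacent bags is transversal.

The bags may be arbitrarily large, and the order within each band is unrestricted.

**Theorem 1.5.** *Let $t\ge1$ and let $A$ be a $t$-tree-like zero-one matrix. Then $\mathrm{ex}(n,A)\le n^{2-1/t+o(1)}$.*

The $t\times\ell$ all-one matrix is $t$-tree-like, so the exponent is best possible. The case $t=1$ is Theorem 1.3, and our contribution is the case $t\ge2$. We record two consequences.

**Corollary 1.6.** *We have $\mathrm{ex}(n,A)\le n^{2-1/t+o(1)}$ in each of the following cases.*

*(i) The rows and the columns of $A$ can each be split into at most $t$ bands so that every $2$-connected component of $H_A$ is column-$t$-partite or row-$t$-partite with respect to these bands.*

*(ii) $A$ is a $t\times t$ array of copies of one acyclic matrix.*

By (i), the exponent for column-$t$-partite matrices survives repeated insertion, in arbitrary positions, of rows and columns with a single $1$-entry. Part (ii) is an ordered version of Theorem 1.1.

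Our results fall short of a bound for all sparse patterns. Every $d$-degenerate bipartite graph has extremal number $O(n^{2-1/(4d)})$ [1], but we do not know whether an exponent below $2$ depending only on $d$ holds for matrices. We cannot prove this even for arbitrary orderings of graphs of bounded treewidth, because our argument needs the bands to be intervals.

### 1.2 Ordered graphs

An *ordered bipartite graph* is a graph on a linearly ordered vertex set which splits into two independent intervals. For such a graph $H$, let $\mathrm{ex}_<(n,H)$ be the largest number of edges in an ordered $n$-vertex graph with no order-preserving copy of $H$. Let $A_H$ be the bipartite adjacency matrix of $H$. Pach and Tardos [14] proved that $\mathrm{ex}_<(n,H)=O(\mathrm{ex}(n,A_H)\log n)$, so all of our bounds transfer to this setting. For example, Theorem 1.4 gives the following.

**Theorem 1.7.** *If an ordered bipartite graph $H$ has a set of $r$ vertices meeting every cycle, then $\mathrm{ex}_<(n,H)\le n^{2-1/(2r+1)+o(1)}$.*

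**Organization of the paper.** Section 1.3 explains the strategy behind Theorem 1.5. Section 2 contains its proof, followed by the deductions of Theorem 1.4 and Corollary 1.6.

### 1.3 Proof outline

Let $M$ be an $n\times n$ matrix with $n^{2-1/t+\varepsilon}$ $1$-entries. As in the work of Grzesik, Janzer and Nagy [7], we move between copies of $K_{t,t}$, which we call *frames*, by keeping one side and replacing vertices on the other. Each of the $2t$ coordinates of a frame serves one band of $A$. The difficulty is that vertices in distant bags must appear in the correct order. We therefore want to reserve an interval for every vertex of $A$ in advance, and to be able to move a coordinate into any interval of its band at any time.

We locate these intervals using $k$-ary expansions, for a large constant $k$. A typical frame has at least $n^{\varepsilon/2}$ possible replacements for each coordinate. A counting argument in the spirit of [8, Lemma 2.1] then gives many *levels* $i$ at which we can keep the first $i-1$ digits of a coordinate and choose among many values for the $i$-th. We call the set of popular values a *palette*.

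Replacing a row may completely change the palettes of the columns, and we must prevent this. To do so, we choose the levels of the $2t$ coordinates independently at random. The column palettes colour the possible replacements of a row with boundedly many colours, and this colouring does not depend on the level of that row. Such a colouring is almost independent of the digit at a random level. This is a standard principle (compare [3]), and we use an entropy form of it. We can therefore give the row any digit in its palette without changing any palette.

Finally, the rows of a random frame are independent once its columns are known. This lets us find many replacements for all $t$ rows such that every combination of them preserves the palettes, which is what large bags require.

## 2 Proofs of our results

Throughout, $t\ge1$, $m\ge2$ and $0<\varepsilon<1$ are fixed, and $k\ge(2m)^{8/\varepsilon}$ is a fixed integer. We let $n=k^s$ and $\gamma=1/\log s$, where logarithms are natural. Asymptotic notation refers to $s\to\infty$.

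We write the elements of $[0,n-1]$ with $s$ digits in base $k$, most significant first. Let $U\subseteq[0,n-1]$, $x\in U$ and $i\in[s+1]$. We denote by $U_i(x)$ the set of elements of $U$ that agree with $x$ in the first $i-1$ digits. For $i\in[s]$, the *palette* $D_i(U,x)$ is the set of values that occur as the $i$-th digit of at least $\gamma|U_i(x)|$ elements of $U_i(x)$.

Our first lemma provides many levels with large palettes.

**Lemma 2.1.** *Let $|U|\ge n^{\varepsilon/2}$, and let $x_1,\dots,x_t$ be independent uniformly random elements of $U$. Call $i\in[s]$ rich for $x_a$ if $|D_i(U,x_a)|\ge m$ and $U_i(x_a)$ contains no $x_b$ with $b\ne a$. Then with probability $1-o(1)$, uniformly in $U$, each $x_a$ has at least $\varepsilon s/16$ rich levels.*

**Proof.** It suffices to consider $x_1$. Call $i$ *wide* for $x\in U$ if $|D_i(U,x)|\ge m$. Call it *narrow* if it is not wide and the $i$-th digit of $x$ lies in $D_i(U,x)$.

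The palette $D_i(U,x)$ is determined by the first $i-1$ digits of $x$. By choosing the set of narrow levels and then the digits in order, we see that at most
$$2^s m^s k^{\varepsilon s/8}\le n^{\varepsilon/4}$$
elements of $U$ have at most $\varepsilon s/8$ non-narrow levels. So with probability $1-o(1)$, more than $\varepsilon s/8$ levels are non-narrow for $x_1$.

For each $i$, the $i$-th digit of $x_1$ lies outside $D_i(U,x_1)$ with probability at most $k\gamma=o(1)$. By Markov's inequality, with probability $1-o(1)$ this happens at no more than $\varepsilon s/32$ levels. Hence, with probability $1-o(1)$, at least $3\varepsilon s/32$ levels are wide for $x_1$.

Fix such an $x_1$. At a wide level $i$, the palette contains a value other than the $i$-th digit of $x_1$, so $|U_{i+1}(x_1)|\le(1-\gamma)|U_i(x_1)|$. Discard the first $\lfloor\varepsilon s/32\rfloor$ wide levels, and let $i$ be the next one. Then
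$$|U_i(x_1)|\le(1-\gamma)^{\lfloor\varepsilon s/32\rfloor}|U|=o(|U|).$$
With probability $1-o(1)$, this set contains none of $x_2,\dots,x_t$. In that case all the remaining wide levels are rich, and there are at least $\varepsilon s/16$ of them. ∎

The second lemma lets us prescribe a digit while preserving a colour.

**Lemma 2.2.** *Let $f$ be a colouring of a non-empty set $U\subseteq[0,n-1]$ with at most $K$ colours, and let $\zeta>0$. Choose $x\in U$ and $i\in[s]$ independently and uniformly at random. With probability at least*
$$1-K\zeta-\frac{2\log K}{\gamma^2s},$$
*the following holds. For every $d\in D_i(U,x)$, at least $\frac{\gamma\zeta}{2}|U_i(x)|$ elements of $U_i(x)$ have colour $f(x)$ and $i$-th digit $d$.*

**Proof.** Let $U_i'(x)$ be the set of elements of $U_i(x)$ with colour $f(x)$. Given $i$ and the first $i-1$ digits of $x$, the element $x$ is uniform in $U_i(x)$. Therefore $|U_i'(x)|<\zeta|U_i(x)|$ with probability at most $K\zeta$.

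Let $\nu$ and $\nu'$ be the distributions of the $i$-th digit of a uniform element of $U_i(x)$ and of $U_i'(x)$, respectively. Write $\sigma_1,\dots,\sigma_s$ for the digits of $x$. The chain rule for mutual information gives
$$\mathbb E\big[D_{\mathrm{KL}}(\nu'\,\|\,\nu)\big]=\frac1s\sum_{j=1}^s I\big(f(x);\sigma_j\mid\sigma_1,\dots,\sigma_{j-1}\big)=\frac{H(f(x))}{s}\le\frac{\log K}{s}.$$

Suppose that $\nu'(d)<\gamma/2$ for some $d\in D_i(U,x)$. Since $\nu(d)\ge\gamma$, Pinsker's inequality gives $D_{\mathrm{KL}}(\nu'\,\|\,\nu)\ge\gamma^2/2$. By Markov's inequality, this has probability at most $2\log K/(\gamma^2s)$. The conclusion holds whenever neither exceptional event occurs. ∎

Since $\varepsilon$ is arbitrary, Theorem 1.5 follows from the next statement.

**Theorem 2.3.** *Let $A$ be a $t$-tree-like zero-one matrix with at most $m$ rows and columns in total. Then $\mathrm{ex}(N,A)=O(N^{2-1/t+\varepsilon})$.*

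**Proof.** Take an $N\times N$ matrix with at least $k^3N^{2-1/t+\varepsilon}$ $1$-entries, where $N$ is large. Pad it with zero rows and columns to an $n\times n$ matrix $M$, where $n=k^s\le kN$. Then $M$ has at least $n^{2-1/t+\varepsilon}$ $1$-entries. We will find a copy of $A$ that uses only non-zero rows and columns of $M$, so it lies in the original matrix. Index the rows and the columns of $M$ by $[0,n-1]$.

A *frame* is a tuple
$$F=(\mathbf x;\mathbf y)=(x_1,\dots,x_t;y_1,\dots,y_t),$$
with repetitions allowed, such that $M(x_a,y_b)=1$ for all $a,b\in[t]$. Two applications of convexity show that there are at least
$$n^{2t}\big(n^{-1/t+\varepsilon}\big)^{t^2}=n^{t+\varepsilon t^2}\tag{1}$$
frames. Let $\Gamma(\mathbf y)$ be the set of rows with a $1$ in all of the columns $y_1,\dots,y_t$, and define $\Gamma(\mathbf x)$ symmetrically. In a uniformly random frame, conditionally on $\mathbf y$, the rows $x_1,\dots,x_t$ are independent and uniform in $\Gamma(\mathbf y)$. The same holds with rows and columns exchanged.

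The following definitions are relative to a sequence of levels $\lambda=(i_1,\dots,i_t;j_1,\dots,j_t)\in[s]^{2t}$. The *block* of the coordinate $x_a$ is the interval of all indices sharing its first $i_a-1$ digits, and its *palette* is $D_{i_a}(\Gamma(\mathbf y),x_a)$. The block and palette of $y_b$ are defined in the same way, using $j_b$ and $\Gamma(\mathbf x)$. The *type* of a frame is the list of its $2t$ blocks and $2t$ palettes.

A *row expansion* of $F$ is a family of frames $R_1\times\dots\times R_t\times\{\mathbf y\}$ with the following properties.

- It contains $F$, and all of its frames have the type of $F$.
- For each $a\in[t]$, every value in the palette of $x_a$ is the $i_a$-th digit of some row in $R_a$.

*Column expansions* are defined symmetrically. Every frame is *$0$-flexible*. A frame is *$(g+1)$-flexible* if it has both a row expansion and a column expansion consisting of $g$-flexible frames.

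Choose $F$ and $\lambda$ independently and uniformly at random. Call an event *negligible* if its probability is $O(s^{-c})$ for some constant $c>0$.

**Claim 2.4.** *For every fixed $g$, the event that $F$ is not $g$-flexible is negligible.*

**Proof.** We use induction on $g$, the case $g=0$ being trivial. Assume the claim for $g$. By symmetry, it is enough to show that, outside a negligible event, $F$ has a row expansion consisting of $g$-flexible frames.

Put $U=\Gamma(\mathbf y)$. Given $F$ and $\lambda$, choose rows $x_{a,d}\in U_{i_a}(x_a)$ independently and uniformly, for all $a\in[t]$ and $d\in[0,k-1]$. Let
$$Q_a=(x_a,x_{a,0},\dots,x_{a,k-1}).$$
Conditionally on $\mathbf y$ and $\lambda$, the sequences $Q_1,\dots,Q_t$ are independent, and each of their terms is uniform in $U$. There are $(k+1)^t$ ways to select one position in each sequence. Each selection gives a frame whose joint distribution with $\lambda$ is that of $(F,\lambda)$. By the induction hypothesis, the event $\mathcal B$ that at least one of these frames is not $g$-flexible is negligible.

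For each $a\in[t]$, we define a colouring $f_a$ of $U$. The colour $f_a(x)$ lists the column palettes of the frames
$$(z_1,\dots,z_{a-1},x,x_{a+1},\dots,x_t;\mathbf y)$$
over all $(k+1)^{a-1}$ selections of terms $z_b$ from $Q_b$ for $b<a$. The number of colours is at most the constant $K=2^{kt(k+1)^t}$.

The set $U$ and the colouring $f_a$ are determined by
$$\mathbf y,\qquad Q_1,\dots,Q_{a-1},\qquad x_{a+1},\dots,x_t,\qquad j_1,\dots,j_t.$$
Conditionally on these data, $x_a$ and $i_a$ are still independent and uniform in $U$ and $[s]$, respectively. Hence Lemma 2.2 applies to them.

Call $x_{a,d}$ *correct* if either $d$ is not in the palette of $x_a$, or $x_{a,d}$ has $i_a$-th digit $d$ and $f_a(x_{a,d})=f_a(x_a)$. We first reveal $(F,\lambda)$, and then reveal the $tk$ rows $x_{a,d}$ one at a time, in lexicographic order of $(a,d)$. The *history at time $\ell$* consists of $(F,\lambda)$ and the first $\ell$ of these rows.

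Just before $x_{a,d}$ is revealed, the colouring $f_a$ is known and $x_{a,d}$ is uniform in $U_{i_a}(x_a)$. So for every $\zeta>0$, Lemma 2.2 gives the following.

> (∗) Except on a set of histories of probability at most $K\zeta+O((\log s)^2/s)$, the next row is correct with conditional probability at least $\gamma\zeta/2$.

We define *doomed* histories by backward induction. A history at time $tk$ is doomed if $\mathcal B$ occurs. An earlier history is doomed if all of its extensions by one correct row are doomed. Let $p_\ell$ be the probability that the history at time $\ell$ is doomed.

If a history is doomed and is not exceptional in (∗), then the next history is doomed with conditional probability at least $\gamma\zeta/2$. Therefore
$$p_{\ell-1}\le K\zeta+O\!\left(\frac{(\log s)^2}{s}\right)+\frac{2p_\ell}{\gamma\zeta}.$$
If $p_\ell=O(s^{-c})$ with $0<c\le1$, then taking $\zeta=s^{-c/2}$ gives $p_{\ell-1}=O(s^{-c/3})$. We have $p_{tk}=\mathbb P(\mathcal B)$, and $tk$ is a constant. It follows that the event that $(F,\lambda)$ is doomed is negligible.

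Suppose that $(F,\lambda)$ is not doomed. Then we can choose all the rows $x_{a,d}$ to be correct in such a way that $\mathcal B$ does not occur. Let $R_a$ consist of $x_a$ and the rows $x_{a,d}$ with $d$ in the palette of $x_a$. These sets contain the required digits, and every frame in $R_1\times\dots\times R_t\times\{\mathbf y\}$ is $g$-flexible.

It remains to check that these frames have the type of $F$. Take $z_a\in R_a$ for each $a$, and set
$$F_a=(z_1,\dots,z_a,x_{a+1},\dots,x_t;\mathbf y),\qquad 0\le a\le t.$$
Since $z_a\in U_{i_a}(x_a)$, all the frames $F_a$ have the same blocks. They also have the same row palettes, as these depend only on $\mathbf y$ and the row blocks. Finally, $f_a(z_a)=f_a(x_a)$ shows that $F_{a-1}$ and $F_a$ have the same column palettes. Thus $F_t$ has the type of $F_0=F$, which proves the claim. ∎

We next choose a starting frame. By (1),
$$\mathbb P\big(|\Gamma(\mathbf y)|<n^{\varepsilon/2}\big)\le\frac{n^t\cdot n^{\varepsilon t/2}}{n^{t+\varepsilon t^2}}=o(1),$$
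and the same bound holds for $\Gamma(\mathbf x)$. Apply Lemma 2.1 to the rows with $U=\Gamma(\mathbf y)$, and to the columns with $U=\Gamma(\mathbf x)$. With probability $1-o(1)$, each of the $2t$ coordinates of $F$ has at least $\varepsilon s/16$ rich levels. The entries of $\lambda$ are independent of each other and of $F$. Hence they are all rich for their coordinates with probability at least $(1-o(1))(\varepsilon/16)^{2t}$.

Fix bands and a tree decomposition showing that $A$ is $t$-tree-like, and let $h$ be the number of nodes of the tree. By Claim 2.4, for large $s$ we can fix $\lambda$ and a $2h$-flexible frame $F$ for which all $2t$ levels are rich.

Every palette of $F$ then has at least $m$ values, and no row block of $F$ contains another row coordinate of $F$. Any two row blocks are nested or disjoint, so they are pairwise disjoint. The same is true of the column blocks.

Assign the row bands of $A$ to distinct row coordinates of $F$, so that the order of the bands agrees with the order of the blocks. Do the same for the columns. Give each vertex $v$ of $H_A$ a value $d_v$ from the palette of its coordinate, so that these values increase strictly within each band. Let $I_v$ be the set of indices in the corresponding block whose digit at the corresponding level is $d_v$.

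On each side, the sets $I_v$ are disjoint intervals in the same order as the vertices $v$. It therefore suffices to choose $\phi(v)\in I_v$ for every $v$ so that each edge of $H_A$ is mapped to a $1$-entry.

Say that a frame *carries* a transversal set $S$ of embedded vertices if, for every $v\in S$, its coordinate assigned to the band of $v$ equals $\phi(v)$. Root the decomposition tree and process its nodes, parents before children. Consider a node at depth $g$ with bag $B$. Let $S$ be the intersection of $B$ with the bag of its parent, with $S=\emptyset$ at the root. The vertices of $B$ that are already embedded are precisely those in $S$.

We maintain the invariant that $S$ is carried by a $2(h-g)$-flexible frame $F'$ with the type of $F$. At the root, we take $F'=F$.

By symmetry, assume that the columns of $B$ form a transversal set. Take a column expansion of $F'$ consisting of $(2(h-g)-1)$-flexible frames. Choose a frame $F''$ from it as follows. For each column $v\in B\setminus S$, choose the coordinate of $v$ in $I_v$, and let this be $\phi(v)$. Leave all other coordinates as they are in $F'$. The columns of $B$ lie in distinct bands, so $F''$ carries $S$ and all the columns of $B$.

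Now take a row expansion of $F''$, with row sets $R_1,\dots,R_t$, consisting of $2(h-g-1)$-flexible frames. For each row $v\in B\setminus S$ whose band is assigned to coordinate $a$, choose $\phi(v)\in R_a\cap I_v$. The images of the rows in $S$ also lie in their respective sets $R_a$, because the expansion contains $F''$.

Every row in $R_1\cup\dots\cup R_t$ has a $1$ in every column of $F''$, so all edges inside $B$ are mapped to $1$-entries. Moreover, the expansion is a product, so every transversal subset of $B$ is carried by one of its frames. The intersection of $B$ with the bag of any child is transversal, so the invariant holds at the children.

Since every vertex and every edge of $H_A$ lies in a bag, this process produces a copy of $A$. Each of its rows and columns belongs to a frame, and so is non-zero. ∎

It remains to check that the matrices in our other results are tree-like. We use the fact that every forest has a tree decomposition whose bags are single vertices and edges.

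**Proof of Theorem 1.4.** Let $Z$ be the set of deleted rows and columns. Make each row of $Z$ a band by itself, and let the other row bands be the maximal intervals of rows outside $Z$. Do the same for the columns. This gives at most $2r+1$ bands on each side.

Take a decomposition of the forest $H_A-Z$ as above, and add $Z$ to every bag. Each bag has at most one row and at most one column outside $Z$, so it is transversal. Hence $A$ is $(2r+1)$-tree-like, and Theorem 1.5 applies. ∎

**Proof of Corollary 1.6.** By Theorem 1.5, it suffices to show in each case that $A$ is $t$-tree-like.

(i) Let $C$ be a $2$-connected component which is column-$t$-partite with respect to the bands. Take one bag consisting of all the columns of $C$. For each row of $C$, attach to this bag a new bag consisting of that row and its neighbours in $C$. The central bag has no rows and the other bags are transversal, so conditions 1 and 2 hold.

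Treat the row-$t$-partite components symmetrically, and give each bridge and each isolated vertex its own bag. Join these decompositions through singleton bags at the cut vertices. Finally, link the trees of different connected components arbitrarily into one tree. Every new intersection of adjacent bags has at most one vertex, so both conditions still hold.

(ii) Let $P$ be the acyclic matrix, and use the rows and columns of the $t\times t$ array as bands. Take a decomposition of the forest $H_P$ as above, and replace each vertex in each bag by its $t$ copies. The result is a tree decomposition of $H_A$ in which every bag is transversal. ∎
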